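\documentclass[10pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dom}{dom}

\newcommand\dN{{\mathbb{N}}}
\newcommand\dR{{\mathbb{R}}}
\newcommand\dC{{\mathbb{C}}}
\newcommand\gotD{{\mathfrak{D}}}
\newcommand\gotH{{\mathfrak{H}}}
\newcommand\gotT{{\mathfrak{T}}}
\newcommand\cB{{\mathcal{B}}}
\newcommand\cH{{\mathcal{H}}}
\newcommand{\gD}{{\Delta}}
\newcommand{\gga}{{\gamma}}
\newcommand{\gG}{{\Gamma}}
\newcommand{\gl}{{\lambda}}
\newcommand{\wE}{\widehat E_T}
\newcommand{\hot}{\mathbin{\widehat\otimes}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{Boundary triplets, tensor products\\ and pointwise normalization}
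\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Let $S = A\otimes I_\gotT + I_\gotH\otimes T$ with a symmetric operator $A$
and a self-adjoint, possibly unbounded, operator $T$. Boitsev, Brasche,
Malamud, Neidhardt and Popov showed that each boundary triplet for $A^*$
induces a normalized boundary triplet for $S^*$ whose $\gamma$-field and Weyl
function are integrals against the spectral measure of $T$. We give a short
proof of their theorem. The triplet for $A^*+\gl$ is normalized separately for
each real $\gl$, and Green's identity is then integrated. The argument needs no
reduction to bounded $T$, no regularization of direct sums and no estimate of
the Weyl function. An example shows that, in general, the two improper
integrals in the original formula for the second boundary map must be taken
together.
\end{abstract}

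\tableofcontents

\section{Introduction}

A quantum system with Hamiltonian $A_0$ in $\gotH$ and a reservoir with
Hamiltonian $T$ in $\gotT$ evolve independently under
$S_0 = A_0\otimes I_\gotT + I_\gotH\otimes T$. A point contact between them is
modeled by restricting $A_0$ to a densely defined closed symmetric operator $A$
and choosing a new self-adjoint extension of
\begin{equation}\label{eq:S}
S := A\otimes I_\gotT + I_\gotH\otimes T .
\end{equation}
In order to write these extensions as boundary conditions, one wants to convert
a boundary triplet $\Pi_A=\{\cH^A,\gG^A_0,\gG^A_1\}$ for $A^*$, with
$\gamma$-field $\gga^A(\cdot)$ and Weyl function $M^A(\cdot)$, into a boundary
triplet for $S^*$.

For bounded $T$ it is enough to tensor the boundary maps with $I_\gotT$, see
\cite{BNP13}. For unbounded $T$ this already breaks down for Sturm--Liouville
operators with operator potentials, which are treated in \cite{GG91,MN12}. The
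general problem was solved by Boitsev, Brasche, Malamud, Neidhardt and Popov.
Put
\begin{equation}\label{eq:RQ}
R(\gl) := \sqrt{\im M^A(i-\gl)}, \qquad Q(\gl) := \re M^A(i-\gl),
\qquad \gl\in\dR,
\end{equation}
and, for $z\in\dC\setminus\dR$,
\begin{equation}\label{eq:fibre}
\begin{split}
\gga_\gl(z) &:= \gga^A(z-\gl)R(\gl)^{-1},\\
M_\gl(z) &:= R(\gl)^{-1}\bigl(M^A(z-\gl)-Q(\gl)\bigr)R(\gl)^{-1}.
\end{split}
\end{equation}
Their main result \cite[Theorem 4.8]{BBMNP} provides an explicit boundary
triplet for $S^*$ with $\gamma$-field and Weyl function
\begin{align}
\gga^S(z)h &= \int_\dR \bigl(\gga_\gl(z)\otimes I_\gotT\bigr)\wE(d\gl)h,
\label{eq:gammaS}\\
M^S(z)h &= \int_\dR \bigl(M_\gl(z)\otimes I_\gotT\bigr)\wE(d\gl)h
= \int_\dR \wE(d\gl)\bigl(M_\gl(z)\otimes I_\gotT\bigr)h.
\label{eq:MS}
\end{align}
Here $h\in\cH^A\otimes\gotT$, and $\wE = I\otimes E_T$ with $E_T$ the spectral
measure of $T$. In \cite{BBMNP} the operator $M_\gl(z)$ is called
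$L^A(z-\gl,i-\gl)$.

The proof in \cite{BBMNP} has five stages. A product rule and a functional
calculus are developed for operator-spectral integrals. Bounded $T$ is treated
by approximation with operators of finite spectrum. The resulting triplet is
normalized with the help of the calculus. Unbounded $T$ is cut into bounded
pieces, which are reassembled by the regularization theorem for direct sums
\cite[Theorem 3.3]{MN12}. Finally, the improper integrals are shown to converge
by estimating each integrand, in part through the Nevanlinna representation of
$M^A(\cdot)$.

Our aim is to replace these stages by a single construction. We realize $T$ as
multiplication by a function $t$ and define the boundary maps pointwise:
\[
(\gG^S_jf)(x) := \gG_j^{t(x)}f(x), \qquad f\in\dom(S^*),\quad j\in\{0,1\},
\]
where $\{\cH^A,\gG_0^\gl,\gG_1^\gl\}$ is the normalized triplet for $A^*+\gl$.
In a normalized triplet the boundary map is a contraction for the graph norm,
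and $\gga(\pm i)$ are isometries. The first property makes $\gG^S_jf$ square
integrable, and the second gives surjectivity. The integrals
\eqref{eq:gammaS} and \eqref{eq:MS} then converge without any estimate, since
they are limits of truncations of vectors already known to exist. Apart from
elementary Hilbert space and measure theory, we use only the spectral theorem
and the textbook facts (B1), (B2) of Section \ref{sec:prel}.

Both ingredients come from earlier work. The normalization at $z=i$, and the
uniform bound that it yields, are due to Malamud and Neidhardt
\cite[Section 3.1]{MN12}, who used them for countable direct sums; see also
\cite{KM10}. Posilicano \cite{Pos14} gave another treatment of such sums, in
which the isometry property of the normalized $\gamma$-field supplies bounded
right inverses of the trace maps. Lenz, Weinmann and Wirth \cite{LWW} applied
the multiplication model to the operator \eqref{eq:S}. They described $S^*$
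pointwise and identified its deficiency subspaces up to isomorphism, completing
an argument of \cite{IMP14}, but did not construct boundary maps or Weyl
functions. What we add is the observation that the two ideas together give the
whole theorem directly. The facts we need from these papers are reproved below
in a few lines each (Lemmas \ref{lem:norm} and \ref{lem:adj}).

One point of the statement requires care. In \cite{BBMNP} the vector $\gG^S_1f$,
for $f\in\dom(S^*)\cap\dom(I_\gotH\otimes T)$, is displayed as a difference of
two improper integrals. We prove the formula for all such $f$ with the
difference formed before the limit is taken, and term by term whenever either
term converges. More cannot be asked, because both terms may diverge.

Section \ref{sec:prel} collects what is needed about boundary triplets, and
Section \ref{sec:int} identifies operator-spectral integrals with multiplication
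operators. The theorem is proved in Section \ref{sec:main}. Section
\ref{sec:ex} contains the example of divergence.

\medskip
{\bf Notation.}
Hilbert spaces are separable, and inner products are linear in the first
argument. We write $\cB(\cH_1,\cH_2)$ for the bounded operators from $\cH_1$ to
$\cH_2$. A sum $B\otimes I_\gotT+I_\gotH\otimes T$ always means the closure of
the operator $u\otimes\varphi\mapsto Bu\otimes\varphi+u\otimes T\varphi$ on the
algebraic tensor product of $\dom(B)$ and $\dom(T)$. Statements of \cite{BBMNP}
are numbered as in the arXiv version.

\section{Preliminaries}\label{sec:prel}

\subsection{Boundary triplets, $\gamma$-fields and Weyl functions}

Let $B$ be a densely defined closed symmetric operator in a Hilbert space
$\gotH$, and let $\gotH_+(B^*)$ be $\dom(B^*)$ with the graph norm
$\|u\|_+^2=\|u\|^2+\|B^*u\|^2$.

\begin{definition}[cf.\ \cite{GG91}]
A boundary triplet $\Pi=\{\cH,\gG_0,\gG_1\}$ for $B^*$ is given by a Hilbert
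space $\cH$ and a linear surjection
$(\gG_0,\gG_1):\dom(B^*)\to\cH\oplus\cH$ obeying Green's identity
\begin{equation}\label{eq:green}
(B^*u,v)-(u,B^*v)=(\gG_1u,\gG_0v)-(\gG_0u,\gG_1v),\qquad u,v\in\dom(B^*).
\end{equation}
\end{definition}

Every boundary triplet has the following properties, see \cite{DM91} or
\cite[Chapter 14]{Sch12}.

\begin{enumerate}
\item[(B1)] The maps $\gG_0,\gG_1:\gotH_+(B^*)\to\cH$ are bounded, and
$B_0:=B^*\upharpoonright\ker(\gG_0)$ is self-adjoint.

\item[(B2)] For $z\in\dC\setminus\dR$, the map $\gG_0$ is a bijection of
$\ker(B^*-z)$ onto $\cH$. Its inverse $\gga(z)\in\cB(\cH,\gotH)$ is the
\emph{$\gamma$-field}, and $M(z):=\gG_1\gga(z)\in\cB(\cH,\cH)$ is the
\emph{Weyl function}. Both are holomorphic in $z$. Moreover,
$M(\overline z)=M(z)^*$, and $\im M(z)$ is positive and boundedly invertible if
$\im z>0$.
\end{enumerate}

\subsection{Normalized boundary triplets}

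A boundary triplet is \emph{normalized} if $M(i)=iI_\cH$. In that case also
$M(-i)=-iI_\cH$, so that
\begin{equation}\label{eq:pm}
\gG_0\gga(\pm i)k=k,\qquad \gG_1\gga(\pm i)k=\pm ik,\qquad k\in\cH.
\end{equation}

\begin{lemma}[cf.\ \cite{MN12,Pos14}]\label{lem:norm}
If $\Pi$ is normalized, then $\gga(i)$ and $\gga(-i)$ are isometries and
\begin{equation}\label{eq:contr}
\|\gG_0u\|^2+\|\gG_1u\|^2\le\|u\|^2+\|B^*u\|^2,\qquad u\in\dom(B^*).
\end{equation}
\end{lemma}

\begin{proof}
Green's identity with $v=\gga(\pm i)k$, $k\in\cH$, and \eqref{eq:pm} give
\[
\gga(\pm i)^*(B^*\pm i)u=\gG_1u\pm i\gG_0u .
\]
For $u=\gga(\pm i)k$ this says $\gga(\pm i)^*\gga(\pm i)k=k$, so $\gga(\pm i)$
is an isometry. Hence $\|\gG_1u\pm i\gG_0u\|^2\le\|B^*u\pm iu\|^2$ for all
$u\in\dom(B^*)$. Adding the two inequalities and using the parallelogram law we
get \eqref{eq:contr}.
\end{proof}

\section{Operator-spectral integrals}\label{sec:int}

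By the spectral theorem \cite[Theorem VIII.4]{RS80} we may assume that
$\gotT=L^2(X,\mu)$ with a $\sigma$-finite measure $\mu$, and that $T$ is
multiplication by a measurable function $t:X\to\dR$. For any Hilbert space
$\cH$ we identify $\cH\otimes\gotT$ with $L^2(X;\cH)$ through
$u\otimes\varphi\mapsto\varphi(\cdot)u$, see \cite[Theorem II.10]{RS80}. Then
$C\otimes I_\gotT$ acts pointwise for bounded $C$, the projection
$\wE(\gD)=I_\cH\otimes E_T(\gD)$ is multiplication by the indicator
$\chi_\gD(t)$, and $I_\cH\otimes T$ is multiplication by $t$ on its maximal
domain.

Let $F:\dR\to\cB(\cH_1,\cH_2)$. As in \cite[Section 3]{BBMNP}, the integral
$\int_{[a,b)}(F(\gl)\otimes I_\gotT)\wE(d\gl)$ is the norm limit of the sums
\begin{equation}\label{eq:sum}
\sum_m\bigl(F(\gl_m)\otimes I_\gotT\bigr)\wE(\gD_m)
=\sum_mF(\gl_m)\otimes E_T(\gD_m),\qquad\gl_m\in\gD_m,
\end{equation}
over finite partitions of $[a,b)$ into half-open intervals $\gD_m$, as the mesh
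tends to zero. Writing $\wE$ on the left gives the same sums, hence the same
integral. The improper integral over $\dR$, applied to a vector $h$, is the
limit in $\cH_2\otimes\gotT$ of the integrals over $[a,b)$ applied to $h$, as
$a\to-\infty$ and $b\to+\infty$. We abbreviate the function
$x\mapsto F(t(x))h(x)$ to $F(t)h$.

\begin{lemma}\label{lem:int}
Let $F$ be norm continuous and let $h\in L^2(X;\cH_1)$. Then the integrals over
all intervals $[a,b)$ exist. The improper integral
$\int_\dR(F(\gl)\otimes I_\gotT)\wE(d\gl)h$ converges if and only if
$F(t)h\in L^2(X;\cH_2)$, and in that case it equals $F(t)h$.
\end{lemma}

\begin{proof}
The sum \eqref{eq:sum} is multiplication by $\sum_m\chi_{\gD_m}(t)F(\gl_m)$.
Since $F$ is uniformly continuous on $[a,b]$, it tends in norm to
multiplication by $\chi_{[a,b)}(t)F(t)$. If the truncations
$\chi_{[a,b)}(t)F(t)h$ converge in $L^2$, then $F(t)h\in L^2$ by monotone
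convergence. If $F(t)h\in L^2$, they tend to $F(t)h$ by dominated convergence.
\end{proof}

\section{Boundary triplets for tensor products}\label{sec:main}

\subsection{The adjoint operator}

\begin{lemma}[cf.\ {\cite[Section 2]{LWW}}]\label{lem:adj}
Let $B$ be a densely defined closed symmetric operator in $\gotH$, let
$K:=B\otimes I_\gotT+I_\gotH\otimes T$, and let $f,g\in L^2(X;\gotH)$. Then
$f\in\dom(K^*)$ and $K^*f=g$ if and only if
\begin{equation}\label{eq:adj}
f(x)\in\dom(B^*)\quad\text{and}\quad(B^*+t(x))f(x)=g(x)\qquad
\text{for a.e. }x.
\end{equation}
If $B$ is self-adjoint, then so is $K$.
\end{lemma}

\begin{proof}
For $u\in\dom(B)$ put $w_u(x):=((B+t(x))u,f(x))-(u,g(x))$. Testing against
$u\otimes\varphi$, we see that $K^*f=g$ means $\int_X\varphi\,w_u\,d\mu=0$ for
all $u\in\dom(B)$ and $\varphi\in\dom(T)$. Now $\dom(T)$ contains the indicator
of every set of finite measure on which $t$ is bounded. So the condition holds
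if and only if $w_u=0$ a.e.\ for each $u$. The null set can be chosen
independently of $u$, because $\dom(B)$ is separable in the graph norm and
$u\mapsto w_u(x)$ is continuous in that norm. By the definition of $B^*$ we
arrive at \eqref{eq:adj}.

If $B=B^*$, then $K^*$ is symmetric by \eqref{eq:adj}. As $K$ is closed and
symmetric, $K^*\subseteq K^{**}=K\subseteq K^*$.
\end{proof}

\subsection{The main theorem}

On algebraic tensors the graph norm of $A^*\otimes I_\gotT$ is the norm of
$\gotH_+(A^*)\otimes\gotT$. Thus
$\dom(A^*\otimes I_\gotT)=\gotH_+(A^*)\otimes\gotT=L^2(X;\gotH_+(A^*))$.
Following \cite{BBMNP}, we write $\gG^A_j\hot I_\gotT$ for the tensor product
of the bounded map $\gG^A_j:\gotH_+(A^*)\to\cH^A$ with $I_\gotT$. It is defined
on this domain and acts pointwise.

\begin{theorem}[{\cite[Theorem 4.8]{BBMNP}}]\label{th:main}
Let $A$ be a densely defined closed symmetric operator in $\gotH$, and let
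$\Pi_A=\{\cH^A,\gG^A_0,\gG^A_1\}$ be a boundary triplet for $A^*$ with
$\gamma$-field $\gga^A(\cdot)$, Weyl function $M^A(\cdot)$ and
$A_0:=A^*\upharpoonright\ker(\gG^A_0)$. Let $T$ be any self-adjoint operator in
$\gotT$. With the notation \eqref{eq:S}--\eqref{eq:fibre} the following holds.
\begin{enumerate}
\item[\rm (i)] The operator $S^*$ has a normalized boundary triplet
$\Pi_S=\{\cH^A\otimes\gotT,\gG^S_0,\gG^S_1\}$ with
\[
S^*\upharpoonright\ker(\gG^S_0)=A_0\otimes I_\gotT+I_\gotH\otimes T
\]
and with the following property. Each
$f\in\gotD:=\dom(S^*)\cap\dom(I_\gotH\otimes T)$ lies in
$\dom(A^*\otimes I_\gotT)$, and with $h_j:=(\gG^A_j\hot I_\gotT)f$,
\begin{align}
\gG^S_0f&=\int_\dR\wE(d\gl)\bigl(R(\gl)\otimes I_\gotT\bigr)h_0,
\label{eq:G0}\\
\gG^S_1f&=\int_\dR\wE(d\gl)\Bigl[\bigl(R(\gl)^{-1}\otimes I_\gotT\bigr)h_1
-\bigl(R(\gl)^{-1}Q(\gl)\otimes I_\gotT\bigr)h_0\Bigr].
\label{eq:G1}
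\end{align}
If the improper integral of one of the two terms in \eqref{eq:G1} converges,
then so does that of the other, and $\gG^S_1f$ is their difference.

\item[\rm (ii)] For all $z\in\dC\setminus\dR$ and $h\in\cH^A\otimes\gotT$ the
integrals in \eqref{eq:gammaS} and \eqref{eq:MS} converge, and they represent
the $\gamma$-field and the Weyl function of $\Pi_S$.

\item[\rm (iii)] If $M^A(\cdot)=m^A(\cdot)I_{\cH^A}$ with a scalar function
$m^A(\cdot)$, then, in the sense of the functional calculus of $T$,
\[
M^S(z)=I_{\cH^A}\otimes\frac{m^A(z-T)-\re m^A(i-T)}{\im m^A(i-T)},
\qquad z\in\dC\setminus\dR.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) For $\gl\in\dR$ put
\[
\gG_0^\gl:=R(\gl)\gG^A_0,\qquad
\gG_1^\gl:=R(\gl)^{-1}\bigl(\gG^A_1-Q(\gl)\gG^A_0\bigr).
\]
This is an invertible change of the boundary values. It preserves the right
side of Green's identity because $R(\gl)$ and $Q(\gl)$ are self-adjoint, while
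adding $\gl$ to $A^*$ preserves the left side. Hence
$\Pi_\gl:=\{\cH^A,\gG_0^\gl,\gG_1^\gl\}$ is a boundary triplet for $A^*+\gl$.
Applying $\gG_0^\gl$ and $\gG_1^\gl$ to $\gga^A(z-\gl)R(\gl)^{-1}$ shows that
its $\gamma$-field and Weyl function are given by \eqref{eq:fibre}. In
particular $M_\gl(i)=iI_{\cH^A}$, so Lemma \ref{lem:norm} applies to $\Pi_\gl$.
By (B2) and the norm continuity of the square root and the inverse, the
operators $R(\gl)^{\pm1}$, $Q(\gl)$, $\gga_\gl(z)$ and $M_\gl(z)$ are norm
continuous in $\gl$.

Let $f\in\dom(S^*)$. By Lemma \ref{lem:adj} we may define, for a.e.\ $x$,
\begin{equation}\label{eq:def}
(\gG^S_jf)(x):=\gG_j^{t(x)}f(x),\qquad j\in\{0,1\}.
\end{equation}
Since $f$ and $A^*f(\cdot)=S^*f-tf$ are measurable, $f$ is measurable as a
function with values in $\gotH_+(A^*)$. Therefore the functions \eqref{eq:def}
are measurable by (B1). They belong to $L^2(X;\cH^A)$, because
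\eqref{eq:contr} for $\Pi_{t(x)}$ reads
\[
\|(\gG^S_0f)(x)\|^2+\|(\gG^S_1f)(x)\|^2\le\|f(x)\|^2+\|(S^*f)(x)\|^2 .
\]
Integrating Green's identity for $\Pi_{t(x)}$ over $X$ gives Green's identity
for $\Pi_S$.

To prove surjectivity, take $k_\pm\in L^2(X;\cH^A)$ and put
$f_\pm(x):=\gga_{t(x)}(\pm i)k_\pm(x)$. Then $f_\pm\in L^2(X;\gotH)$ by Lemma
\ref{lem:norm}, and so $f_\pm\in\ker(S^*\mp i)$ by Lemma \ref{lem:adj}. By
\eqref{eq:pm},
\[
\gG^S_0(f_++f_-)=k_++k_-,\qquad\gG^S_1(f_++f_-)=i(k_+-k_-),
\]
and every pair of elements of $L^2(X;\cH^A)$ has this form. Thus $\Pi_S$ is a
boundary triplet, and the case $k_-=0$ shows that it is normalized.

Further, $\gG^S_0f=0$ if and only if $f(x)\in\dom(A_0)$ a.e. By Lemma
\ref{lem:adj} with $B=A_0$, the restriction of $S^*$ to such $f$ is
$A_0\otimes I_\gotT+I_\gotH\otimes T$.

If $f\in\gotD$, then $A^*f(\cdot)=S^*f-tf$ is square integrable. Hence
$f\in L^2(X;\gotH_+(A^*))$ and $h_j(x)=\gG^A_jf(x)$, so that \eqref{eq:def}
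becomes
\begin{equation}\label{eq:point}
\gG^S_0f=R(t)h_0,\qquad\gG^S_1f=R(t)^{-1}h_1-R(t)^{-1}Q(t)h_0 .
\end{equation}
We already know that both functions are square integrable. Lemma \ref{lem:int}
with $F=R$ gives \eqref{eq:G0}. With the row $F=(R^{-1},\,-R^{-1}Q)$ and
$h=(h_1,h_0)$ it gives \eqref{eq:G1}. The last assertion of (i) follows from
the linearity of limits.

(ii) Since $\Pi_S$ is a boundary triplet, the vector $f:=\gga^S(z)h$ exists by
(B2). By Lemma \ref{lem:adj} and \eqref{eq:def}, for a.e.\ $x$ we have
$f(x)\in\ker(A^*+t(x)-z)$ and $\gG_0^{t(x)}f(x)=h(x)$. The definition of the
$\gamma$-field and the Weyl function of $\Pi_{t(x)}$ therefore yields
\begin{equation}\label{eq:mult}
(\gga^S(z)h)(x)=\gga_{t(x)}(z)h(x),\qquad(M^S(z)h)(x)=M_{t(x)}(z)h(x).
\end{equation}
The left sides are square integrable, so Lemma \ref{lem:int} gives
\eqref{eq:gammaS} and \eqref{eq:MS}, including the convergence.

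(iii) Here $M_\gl(z)=\ell(\gl)I_{\cH^A}$ with
$\ell(\gl)=\bigl(m^A(z-\gl)-\re m^A(i-\gl)\bigr)/\im m^A(i-\gl)$. By
\eqref{eq:mult}, $M^S(z)$ is multiplication by $\ell(t)$, which is
$I_{\cH^A}\otimes\ell(T)$.
\end{proof}

The proof used no growth bounds for the integrands in \eqref{eq:G0} and
\eqref{eq:G1}. Such bounds also follow from \eqref{eq:contr}, and they recover
the convergence statements that accompany the theorem in \cite{BBMNP}.

\begin{corollary}[cf.\ {\cite[Lemma 4.6]{BBMNP}}]\label{cor:growth}
The improper integrals of $R$, $R^{-1}$ and $R^{-1}Q$ converge on
$\dom(I_{\cH^A}\otimes T)$. In particular, \eqref{eq:G1} can be integrated term
by term if $h_0$ or $h_1$ belongs to this domain.
\end{corollary}

\begin{proof}
By the open mapping theorem there is $c>0$ such that every pair
$(k_0,k_1)\in\cH^A\oplus\cH^A$ equals $(\gG^A_0u,\gG^A_1u)$ for some
$u\in\gotH_+(A^*)$ with $\|u\|_+^2\le c(\|k_0\|^2+\|k_1\|^2)$. Inequality
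\eqref{eq:contr} for $\Pi_\gl$ gives
\[
\|R(\gl)k_0\|^2+\|R(\gl)^{-1}(k_1-Q(\gl)k_0)\|^2
\le c\,(2+\gl^2)\bigl(\|k_0\|^2+\|k_1\|^2\bigr).
\]
Taking $k_0=0$ or $k_1=0$, we see that each of the three functions has norm at
most $\sqrt{c(2+\gl^2)}$. Now apply Lemma \ref{lem:int}.
\end{proof}

\begin{remark}
The triplet $\Pi_S$ is the one constructed in \cite{BBMNP}. Indeed, by Lemma
\ref{lem:adj} the truncations $\chi_{[-n,n)}(t)f$ of any $f\in\dom(S^*)$ lie in
$\gotD$ and tend to $f$ in the graph norm. On these truncations both triplets
are given by \eqref{eq:point}, so they coincide by (B1).
\end{remark}

\section{An example}\label{sec:ex}

We show that for $f\in\gotD$ the two terms in \eqref{eq:G1} need not be
separately integrable. Let $A=-d^2/ds^2$ in $L^2(\dR_+)$ with domain
$\{u\in W^{2,2}(\dR_+):u(0)=u'(0)=0\}$. Integration by parts shows that
\[
\cH^A=\dC,\qquad\gG^A_0u=-u'(0),\qquad\gG^A_1u=u(0)-u'(0),
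\qquad u\in W^{2,2}(\dR_+),
\]
is a boundary triplet for $A^*$. Inserting $u(s)=e^{-\sqrt{-z}\,s}$, with
$\re\sqrt{-z}>0$, gives $M^A(z)=1+(-z)^{-1/2}$. Hence
\[
R(n)^2=\im\,(n-i)^{-1/2}\sim\tfrac12n^{-3/2},\qquad n\to\infty.
\]
Let $X=\dN$ with the counting measure, let $t(n)=n$, and let $f=(f_n)_{n\ge1}$
with
\[
f_n(s):=n^{-3/2}e^{-\sqrt n\,s}.
\]
Then $(A^*+n)f_n=0$ and $\sum_nn^2\|f_n\|^2=\frac12\sum_nn^{-3/2}<\infty$, so
$f\in\gotD$ by Lemma \ref{lem:adj}. On the other hand,
$h_1(n)=n^{-3/2}(1+\sqrt n)$, and
\[
|R(n)^{-1}h_1(n)|^2\sim2n^{-1/2}
\]
is not summable. By Lemma \ref{lem:int} the improper integral of the first term
in \eqref{eq:G1} diverges. By Theorem \ref{th:main}(i) so does that of the
second, although the integral of their difference converges to $\gG^S_1f$.

\end{document}
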